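\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypothesis}

\newcommand\Aut{{\rm Aut}}
\newcommand\Sym{{\rm Sym}}
\newcommand\GL{{\rm GL}}
\newcommand\PSL{{\rm PSL}}
\newcommand\PSU{{\rm PSU}}
\newcommand\PSp{{\rm PSp}}
\newcommand\calQ{{\mathcal Q}}
\newcommand\bG{{\mathbf G}}
\newcommand\bT{{\mathbf T}}
\newcommand\bC{{\mathbf C}}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Fix}{Fix}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\title[Locally primitive generalized quadrangles]{An asymptotic classification of finite locally primitive generalized quadrangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

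\begin{abstract}
A generalized quadrangle is a point-line geometry whose incidence graph has diameter $4$ and girth $8$. It is \emph{locally primitive} if, in some group of collineations, the stabilizer of each point is primitive on the lines through that point and the stabilizer of each line is primitive on the points of that line. Bamberg, Li and Swartz classified the finite antiflag-transitive quadrangles, and later the locally $2$-transitive ones. Both conditions imply local primitivity. We prove that all but finitely many finite thick locally primitive generalized quadrangles are classical.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the class of finite generalized quadrangles with a \emph{locally primitive} group of collineations. In such a group, the stabilizer of each vertex of the incidence graph acts primitively on the neighbors of that vertex.

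\begin{thm}\label{main}
There is an absolute constant $s_0$ with the following property. Let $\calQ$ be a finite thick generalized quadrangle of order $(s,t)$ with $s\ge s_0$, and let $G$ be a locally primitive group of collineations of $\calQ$. Then $G$ is almost simple with socle $\PSp_4(q)$, $\PSU_4(q)$ or $\PSU_5(q)$, and $\calQ$ is, up to duality, the associated classical generalized quadrangle.
\end{thm}

A locally primitive group is flag-transitive. Kantor \cite{Kantor} conjectured that, up to duality, a finite thick flag-transitive quadrangle is classical or is one of two known examples, of orders $(3,5)$ and $(15,17)$. The conjecture holds for Moufang quadrangles by Fong and Seitz \cite{FS}, and for point-distance-transitive quadrangles by Buekenhout and Van Maldeghem \cite{BvM}. Bamberg, Li and Swartz proved it for antiflag-transitive quadrangles \cite{BLS1}, and then for the larger class in which both local actions are $2$-transitive \cite{BLS2}.

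More recently, Burness, Feng and Lu \cite{BFL}, building on \cite{BGMRS}, proved the conjecture for groups that are primitive on the whole point set and on the whole line set. Their introduction proposes the locally primitive quadrangles as a target for classification, and reports that Feng and Thas have outlined an approach of Thompson--Wielandt type. Theorem \ref{main} solves this problem up to a finite number of quadrangles, by a different method. The local groups may be as small as cyclic groups of prime order, and primitivity on points or lines is not assumed.

Since $t\le s^2$, only finitely many thick quadrangles have $s<s_0$. The familiar properties of the classical groups therefore give the following.

\begin{cor}
With finitely many exceptions, the following hold for a finite thick generalized quadrangle $\calQ$.
\begin{enumerate}[(i)]
\item If $\calQ$ is locally primitive, then $\calQ$ is classical.
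\item A group of collineations of $\calQ$ is locally primitive if and only if it is antiflag-transitive.
\end{enumerate}
\end{cor}

The quadrangle of order $(3,5)$ is an exception to (i). We do not compute $s_0$ or determine all the exceptions, so for quadrangles of small order Theorem \ref{main} does not replace \cite{BLS1,BLS2}.

The proof uses the Classification of Finite Simple Groups. It does not use the classifications in \cite{BLS1,BLS2,BFL}, or any list of maximal subgroups. We take a sequence of locally primitive quadrangles with $s\to\infty$ and argue in four steps.
\begin{itemize}
\item A collineation that fixes a line has many conjugates. This forces a nonabelian socle of a local group to be of Lie type and bounded rank (Proposition \ref{rank}).
\item It follows that $G$ is built from groups of bounded dimension in a single characteristic $p$ (Theorem \ref{structure}).
\item The parameters $s$ and $t$ are sums of boundedly many powers of $p$ with small coefficients (Proposition \ref{issparse}).
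\item Counting formulas then become polynomial identities, and these show that the stabilizers are parabolic subgroups of a group of rank $2$ (Section \ref{parabolic}).
\end{itemize}

\section{Finite generalized quadrangles}

Throughout, $\calQ$ is a finite thick generalized quadrangle of order $(s,t)$ with $v$ points and $b$ lines. Thus each line has $s+1\ge3$ points and each point is on $t+1\ge3$ lines. Logarithms are to base $2$.

\subsection{Parameters and subquadrangles}

\begin{lem}[{\cite[1.2.1--1.2.3, 1.9.1, 2.2.1]{PT}}]\label{basic}\leavevmode
\begin{enumerate}[(i)]
\item $v=(s+1)(st+1)$ and $b=(t+1)(st+1)$.
\item $t\le s^2$, $s\le t^2$, and $s+t$ divides $st(s+1)(t+1)$.
\item {\rm(Benson)} If a collineation fixes $f_0$ points and maps $f_1$ further points to collinear points, then $(t+1)f_0+f_1\equiv st+1\pmod{s+t}$.
\item A proper subquadrangle of order $(s',t')$ has $s't'\le\max\{s,t\}\le(st)^{2/3}$.
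\end{enumerate}
\end{lem}

Suppose a group fixes each element of an ordinary quadrangle, a third point on one side, and a third line through one vertex. Then its fixed elements form a thick subquadrangle \cite[\S\S2.3, 2.4]{PT}. This can be ensured by fixing six suitable points.

\subsection{Orders and conjugacy classes}

The first bound below is the analogue of a well-known argument with chains of subplanes; see \cite{Miller}.

\begin{lem}\label{order}
If $G$ is a group of collineations of $\calQ$, then, as $s\to\infty$, we have $\log|G|=O(\log s\log\log s)$. Every Sylow subgroup of $G$ has order $s^{O(1)}$.
\end{lem}

\begin{proof}
At the cost of a factor $v^6$, we need only bound groups $R$ that fix a thick subquadrangle elementwise. Consider a chain $R=R_0>R_1>\dots>R_m=1$ in which $R_{i+1}$ is the stabilizer in $R_i$ of a point $P_i$. The fixed subquadrangles increase strictly, and one of order $(s',t')$ has at most $(s't')^2$ points. Lemma \ref{basic}(iv) gives
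\[
m=O(\log\log s),\qquad \prod_i|\Fix(R_i)|\le(st)^6,
\]
where $\Fix$ denotes the set of fixed points. This proves the first claim.

Now let $R$ have prime power order. We choose the points $P_i$ more carefully. Note that $R_i$ is the full pointwise stabilizer of $\Fix(R_i)$ in $R$.

If $R_i$ is not normal in $R$, take $g\in N_R(N_R(R_i))\setminus N_R(R_i)$. Then $R_i$ normalizes $R_i^g\ne R_i$, so it acts nontrivially on $\Fix(R_i^g)$. Choosing $P_i$ in this set gives $|R_i:R_{i+1}|\le|\Fix(R_i)|$.

If $R_i$ is normal, let $P_i$ be any point that it moves, and let $R_j$ be the next term of the chain that is normal in $R$. Then $\Fix(R_j)$ is $R$-invariant and contains $P_i$, so $|R_i:R_{i+1}|\le|\Fix(R_j)|$. Altogether $|R|\le\prod_i|\Fix(R_i)|^2\le(st)^{12}$.
\end{proof}

\begin{lem}\label{class}
Let $G$ be flag-transitive and let $s>2$. If $1\ne g\in G$ maps some point to itself or to a collinear point, then $|G:C_G(g)|\ge\sqrt s/2$. In particular, this holds if $g$ fixes a line.
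\end{lem}

\begin{proof}
There are $(t+1)f_0+f_1>0$ flags $(Q,m)$ with $Q^g$ on $m$. They form a union of $C_G(g)$-orbits, each of length at least $v(t+1)/|G:C_G(g)|$. Since $s>2$, \cite[Theorem 1.3]{BPP} gives $f_0<v^{4/5}$. Hence
\[
|G:C_G(g)|^{-1}\le v^{-1/5}+(t+1)^{-1}\le2s^{-1/2}.\qedhere
\]
\end{proof}

\section{Permutation group theory and local primitivity}

Fix a flag $(P,\ell)$. Let $L_\ell$ be the group induced by $G_\ell$ on the $s+1$ points of $\ell$, and let $G_\ell^{[1]}$ be the kernel of this action. Define $L_P$ and $G_P^{[1]}$ dually. A primitive group is \emph{affine} if its socle is abelian. Part (i) of the next lemma combines Benson's congruence with the standard argument of \cite[Lemma 5.1]{GLP}.

\begin{lem}\label{local}
Let $G$ be locally primitive and let $1\ne N\trianglelefteq G$.
\begin{enumerate}[(i)]
\item If $N$ is intransitive both on points and on lines, then $s+t$ divides $st+1$.
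\item If $N_\ell$ is transitive on $\ell$ and $N_P$ fixes a point other than $P$, then $N_\ell$ induces a regular group on $\ell$.
\item If $L_P$ is affine and $1\ne Z\trianglelefteq G_\ell$ with $Z\le G_\ell^{[1]}$, then $N_G(Z)=G_\ell$.
\item If $e=|G_{P\ell}:G_P^{[1]}\cap G_\ell^{[1]}|$, then the exponent of $G_{P\ell}$ divides $e^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The $N$-orbits on points meet $\ell$ in blocks for $L_\ell$. These blocks are singletons, since otherwise connectivity would make $N$ point-transitive. So $f_1=0$ for every element of $N$, and $N_\ell\le N_P$. Dually $N_P\le N_\ell$, and connectivity gives $N_P=1$. Now apply Lemma \ref{basic}(iii).

(ii) Let $N_P$ fix $Q\ne P$. If $Q$ is collinear with $P$, we may take $\ell=PQ$. Otherwise project $Q$ onto $\ell$. In either case $N_{P\ell}$ fixes two points of $\ell$. Its fixed points on $\ell$ form a block for $L_\ell$, so it fixes them all.

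(iii) The lines through $P$ form an irreducible module for $G_{P\ell}$, with zero $\ell$, and those fixed by $Z$ form a submodule. Since $G_\ell$ is transitive on $\ell$, the group $Z$ fixes either none or all of the other lines meeting $\ell$. In the first case $\ell$ is the only fixed line. In the second case $Z$ fixes no point off $\ell$, since otherwise its fixed elements would form a subquadrangle of order $(s,t)$. In both cases $N_G(Z)$ fixes $\ell$.

(iv) The $e$th powers in $G_\ell^{[1]}$ generate a normal subgroup of $G_\ell$ contained in $G_P^{[1]}$, so they fix every line meeting $\ell$. Dually, the $e$th powers in $G_P^{[1]}$ fix every point collinear with $P$. For $g\in G_{P\ell}$, the element $g^{e^2}$ has both properties, and so it is trivial as in (iii).
\end{proof}

We also need to know how many factors of a direct product can act on one module. Let $S_0$ be a nonabelian simple group. Let $H$ be a finite group with a nilpotent normal subgroup $\Phi$ such that
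\[
H/\Phi=S_1\times\dots\times S_J,\qquad S_i\cong S_0.
\]
Let $Y_i$ be the last term of the derived series of the preimage of $S_i$, and assume that $H=Y_1\cdots Y_J$. This situation arises whenever $H$ is minimal subject to having $S_0^J$ as a quotient, for then the kernel lies in the Frattini subgroup.

A normal subgroup of $Y_i$ that maps onto $S_i$ is all of $Y_i$. Consequently, if a homomorphism defined on the product of $m$ of the $Y_i$ is nontrivial on each of them, then its image has $S_0^m$ as a quotient.

If $S_0$ is a section of $\Sym(n)$, then $S_0$ has a proper subgroup of index at most $n$. Indeed, a minimal subgroup mapping onto $S_0$ has a maximal subgroup of index at most $n$, and this contains the kernel.

The treatment of linear groups below follows an idea of Feit and Tits \cite{FT}.

\begin{lem}\label{count}
Let $H$ be as above.
\begin{enumerate}[(i)]
\item In a transitive action of $H$ of degree $n$, at most $3\log n$ of the $Y_i$ act nontrivially.
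\item On an irreducible $H$-module of dimension $n$ over an algebraically closed field, $O(\log^2n)$ of the $Y_i$ act nontrivially.
\item Suppose in (ii) that $\log|S_0|>4\log^2n$ and that $S_0$ has no proper subgroup of index at most $n$. Then the nontrivial images of the $Y_i$ are quasisimple and commute with one another.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Take a maximal chain of block systems. Each step gives a primitive group, and the degrees $n_h$ of these groups have product $n$. Assign each $Y_i$ that acts nontrivially to the coarsest system on which it does so. If $m$ of them are assigned to one step, they induce a normal subgroup of the corresponding primitive group, with quotient $S_0^m$. A primitive group of degree $n_h$ has composition length at most $\frac83\log n_h$ by \cite{GPRV}. Summing over the steps gives (i).

(ii) The module is induced from a primitive module $W$ for a subgroup $H_1$. By (i), at most $3\log n$ of the $Y_i$ permute the summands nontrivially. Let $H_0$ be the product of the remaining $Y_i$ that act nontrivially. Each of these acts nontrivially on $W$.

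Let $E$ be the image of $\Phi\cap H_0$ on $W$. It is nilpotent and normal in a primitive linear group, where all abelian normal subgroups are scalar. Hence $E$ has class at most $2$ and scalar center. Coset representatives of $Z(E)$ are eigenvectors, with distinct characters, for the conjugation action of $E$ on ${\rm End}(W)$. So $|E:Z(E)|\le n^2$. If $m$ of our $Y_i$ act nontrivially on $E/Z(E)$, then
\[
m\log|S_0|\le\log|\Aut(E/Z(E))|\le4\log^2n.
\]
The others centralize $E$, by the three subgroups lemma. Their images are therefore commuting quasisimple groups. An irreducible constituent for their product is a tensor product of nontrivial modules, so there are at most $\log n$ of them.

(iii) The assumptions exclude the first two kinds of $Y_i$ in the proof of (ii). In particular $W$ is the whole module.
\end{proof}

\section{A characterization of locally primitive groups}

For the rest of the paper we assume the following.

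\begin{hyp}\label{hyp}
The pair $(\calQ,G)$ runs through an infinite sequence in which $G$ is locally primitive on $\calQ$ and $s\to\infty$.
\end{hyp}

It suffices to prove the conclusion of Theorem \ref{main} along some subsequence, and we pass to subsequences without comment. In particular, bounded integers may be taken to be constant. A positive integer is \emph{small} if it is $s^{o(1)}$, and \emph{large} if it is at least $s^c$ for a constant $c>0$. We apply these words to groups through their orders. Along a subsequence, any given quantity is either small or large. Both notions are self-dual, by Lemma \ref{basic}(ii).

We use two general results. The first consists of the bounds of Landazuri and Seitz \cite{LS}. For a simple group $S$ of Lie type, of bounded rank and unbounded order, every nontrivial projective representation outside the defining characteristic has degree at least $|S|^c$, for a constant $c>0$. Hence the same bound holds for the index of a proper subgroup.

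The second is the theorem of Larsen and Pink \cite[Theorem 0.2]{LP}. A finite subgroup $M$ of $\GL_n$ in characteristic $p$ has normal subgroups $M_3\le M_2\le M_1$ such that $|M:M_1|$ is bounded in terms of $n$, the group $M_1/M_2$ is a direct product of simple groups of Lie type in characteristic $p$, the group $M_2/M_3$ is an abelian $p'$-group, and $M_3$ is a $p$-group. For bounded $n$, the number and ranks of the simple factors are bounded, and so is the rank of any elementary abelian $p'$-section of $M$.

\begin{lem}\label{sections}\leavevmode
\begin{enumerate}[(i)]
\item Let $S$ be simple of Lie type in characteristic $p$ and of bounded rank, with $\log|S|\ge\sqrt{\log s}$. Let $n=(\log s)^{O(1)}$. Then $S$ is not a section of $\Sym(n)$, or of a finite linear group of dimension $n$ in characteristic other than $p$. Every simple section of $G$ that involves $S$ is of Lie type in characteristic $p$.
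\item Let $n$ be bounded and let $q=s^{O(1)}$ be a power of $p$. Every large nonabelian simple section of $\GL_n(q)$ is of Lie type over a field of size $q^\lambda$, where $\lambda$ is a positive rational constant.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The first claim follows from \cite{LS} and Lemma \ref{count}(iii) with $J=1$. By Lemma \ref{order}, a simple section of $G$ is sporadic, or is alternating of degree $(\log s)^{O(1)}$, or is of Lie type and linear of dimension $(\log s)^{O(1)}$ in its own characteristic. This gives the second claim.

(ii) By \cite{LP}, the section is of Lie type over a field of large size $q_1$, a power of $p$. Then $q_1-1$ divides a bounded multiple of $(q^h-1)^h$ for some constant $h$. So $\gcd(q_1-1,q^h-1)$ is large. This number is $q_0-1$, where $q_1$ and $q^h$ are both powers of $q_0$. The two exponents are therefore bounded.
\end{proof}

\begin{prop}\label{rank}
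If $\soc(L_\ell)=S^j$ with $S$ nonabelian simple, then $j$ is bounded and $S$ is a large group of Lie type of bounded rank. Moreover, $\soc(L_\ell)$ is not regular.
\end{prop}

\begin{proof}
Let $\rho$ be the degree of $S$ if $S$ is alternating, its rank if $S$ is of Lie type, and $1$ otherwise. Suppose that $j\rho\to\infty$.

If $\rho$ is bounded, put $S_0=S$ and $J=j$. Otherwise $S$ is alternating, or classical over some $\mathbb F_q$. It then has a section $S_0^m$ with $m\ge\rho/10$, where $S_0=A_5$ or $\PSL_3(q)$ respectively, and we put $J=jm$. In every case $S_0^J$ is a section of $G_\ell$, and
\begin{equation}\label{eq:J}
J\to\infty,\qquad s<|S|^j\le|S_0|^{O(J^2)}.
\end{equation}
Choose $H\le G_\ell$ minimal with quotient $S_0^J$, and define the $Y_i$ as in Lemma \ref{count}. Let $Z_i\le Y_i$ be minimal subject to mapping onto $S_i$. Then $Z_i$ is perfect and, like $S_i$, is generated by two elements. We show that $|G:C_G(Z_i)|$ is small for some $i$, contrary to Lemma \ref{class}.

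Fix a chief series of $G$. For a factor $V=G_1/G_0$ of the series, let $c_i(V)$ be the index of the centralizer of $Z_i$ modulo $G_0$ in its centralizer modulo $G_1$. Then $|G:C_G(Z_i)|=\prod_Vc_i(V)$. To each $V$ we attach some transitive sets and irreducible modules, which we call \emph{pieces}. Let $e\ge1$ bound the number of $Y_i$ that act nontrivially on any one piece.

\smallskip\noindent\emph{Abelian factors.} The pieces are the $H$-composition factors $W$ of $V$. The lifts of $Z_i\to G/G_1$ to $G/G_0$ correspond to $1$-cocycles, so
\[
c_i(V)\le|Z^1(Z_i,V)|\le\prod_W|Z^1(Z_i,W)|.
\]
The factor for $W$ is at most $|W|^2$, and it is $1$ if $Y_i$ acts trivially on $W$. Hence $\sum_i\log c_i(V)\le2e\log|V|$.

\smallskip\noindent\emph{Nonabelian factors.} Let $V=T^k$. Since $G/G_0$ embeds in $G/G_1\times\Aut(V)$, the number $c_i(V)$ is at most the number of $\Aut(V)$-conjugates of the pair of automorphisms induced by two generators of $Z_i$.

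The $H$-orbits on the $k$ simple factors are pieces. For each simple factor $T$, the product of the $Y_i$ that normalize $T$ is perfect, so it induces inner automorphisms on $T$. We define further pieces for this product, together with weights $w_i(T)$. We put $w_i(T)=1$ if $Y_i$ does not normalize $T$, and otherwise proceed as follows.
\begin{itemize}
\item If $T=A_n$ with $n>8$, the pieces are the orbits on the $n$ letters, and $w_i(T)$ is the proportion of letters moved by $Y_i$.
\item If $T$ is classical with natural module $E$ of dimension $n>8$, pass to perfect central extensions acting on $E$. The pieces are the composition factors of $E$, and $w_i(T)n$ is the total dimension of those on which $Y_i$ acts nontrivially.
\item In all other cases, the pieces are the composition factors of a faithful $T$-module of bounded dimension and of size $|T|^{O(1)}$. We put $w_i(T)=0$ if $Y_i$ centralizes $T$, and $w_i(T)=1$ if not.
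\end{itemize}
In all cases $\sum_iw_i(T)=O(e)$, and $|T|^{w_i(T)}\ge2$ whenever $w_i(T)>0$.

If $Y_i$ normalizes $T$ and $w=w_i(T)$, then the automorphism of $T$ induced by $z\in Z_i$ has $|T|^{O(w)}$ conjugates in $\Aut(T)$. This is clear except in the classical case. There the cocycle bound above shows that the fixed space of $Z_i$ has codimension at most $2wn$, and at most $|E|^{4wn}$ matrices have rank at most $2wn$.

Now a conjugate of $z$ in $\Aut(V)$ is determined by giving, for each simple factor of positive weight, its new position, the position to which it is then mapped, and the induced isomorphism. That is $k^2|T|^{O(w_i(T))}$ choices for each such factor. We obtain
\begin{equation}\label{eq:c}
\sum_i\log c_i(V)=O\bigl(e\log(2k)\log|V|\bigr).
\end{equation}
This also covers abelian $V$, if we put $k=1$.

\smallskip\noindent\textbf{Case 1:} $J>(\log s)^{1/10}$. The numbers $k$, and the degrees and dimensions of the pieces, are $O(\log|G|)$. So we may take $e=O((\log\log s)^2)$, by Lemmas \ref{order} and \ref{count}. The sum of \eqref{eq:c} over all $V$ is $O(\log s\,(\log\log s)^4)=o(J\log s)$.

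\smallskip\noindent\textbf{Case 2:} $J\le(\log s)^{1/10}$. By \eqref{eq:J}, the group $S_0$ is of Lie type, say in characteristic $p$, and Lemma \ref{sections}(i) applies to it. So the $Y_i$ act trivially on all pieces that are sets. Also $c_i(V)=1$ unless $V$ is a $p$-group or $V=T^k$, where $T$ has characteristic $p$ and involves $S_0$. The orders of these factors $V$ have product at most $|G|_p^3=s^{O(1)}$, and so $k=O(J^2)$.

Suppose that $m\ge1$ of the $Y_i$ act nontrivially on a module $W$ that is a piece. By Lemma \ref{count}(iii), the restriction of $W$ to one of them has at least $2^{m-1}$ nontrivial composition factors. Each has size at least $|S_0|^c$. Since $|W|=s^{O(1)}$, \eqref{eq:J} gives $m=O(\log J)$. The sum of \eqref{eq:c} over the contributing $V$ is therefore $O(\log^2J\log s)=o(J\log s)$.

\smallskip
In both cases, averaging over $i$ gives the contradiction. So $j\rho$ is bounded, and since $|S|^j>s$, the group $S$ is large and of Lie type. Finally, if the socle were regular, then $S$ would be a section of $\Sym(j)$ by \cite[Theorem 4.7B]{DM}, which is impossible.
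\end{proof}

\begin{thm}\label{structure}
There are a prime $p$, a large power $q=s^{O(1)}$ of $p$, and a perfect normal subgroup $N$ of $G$ with $C_G(N)=1$, such that the following hold.
\begin{enumerate}[(i)]
\item $N/O_p(N)$ is a central product of boundedly many quasisimple groups of Lie type of bounded rank, whose field sizes are constant positive rational powers of $q$.
\item $G$ has a subnormal series of bounded length in which each factor is a $p$-group, is small, or is a section of $\GL_n(q)$ with $n$ bounded.
\item If $O_p(N)=1$, then $|G:N|$ is small and $N$ is flag-transitive.
\end{enumerate}
If $L_\ell$ is not affine, then $N$ can be chosen so that $N_\ell$ is transitive on $\ell$. If $L_\ell$ and $L_P$ are both affine, then $N=T^k$, where $T$ is simple of Lie type over $\mathbb F_q$.
\end{thm}

\begin{proof}
We first construct $N$ satisfying (i). By duality there are two cases.

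\smallskip\noindent\textbf{Case 1:} $L_\ell$ is not affine. Write $\soc(L_\ell)=S^j$, where $S$ is defined over $\mathbb F_q$ in characteristic $p$. Let $N_0/O_p(G)$ be the product of the components of $\overline G=G/O_p(G)$ that involve $S$. Let $N$ be the last term of the derived series of $N_0$.

The generalized Fitting subgroup of $\overline G$ contains its centralizer. So a nonabelian simple section of $G/N_0$ is a section of one of the other components, or of the symmetric group on the set of components, or of the general linear group of the Frattini quotient of some $O_r(\overline G)$ with $r\ne p$. By Lemma \ref{sections}(i), $S$ is not a section of $G/N_0$. Therefore the image of $(N_0)_\ell$ in $L_\ell$ contains the socle, and so does the image of $N_\ell$. This image is transitive and not regular. By Lemma \ref{local}(ii), $N_P$ fixes only $P$, for every point $P$. Hence $C_G(N)=1$.

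The chosen components are large and have characteristic $p$, so Lemma \ref{order} bounds their number. Let one of them have untwisted rank $\rho$ and field size $q_1$. As it involves $S$, it has a $p'$-element of large order, so $(q_1+1)^\rho$ is large. On the other hand $q_1^{\rho^2/2}\le|G|_p=s^{O(1)}$. Thus $\rho$ is bounded, and Lemma \ref{sections}(ii) gives (i).

\smallskip\noindent\textbf{Case 2:} both local groups are affine. Then $s+1$ and $t+1$ are prime powers. We claim that $s+t$ does not divide $st+1$, or equivalently that it does not divide $(s+1)(t+1)$. If both prime powers are odd, then $s+t$ is even. If just one is odd, then $s+t$ is odd and exceeds that one. If both are even, then $s+t\equiv2\pmod4$ and $s+t>2$. This proves the claim.

By Lemma \ref{basic}(iii), Lemma \ref{class} now applies to every nonidentity element of $G$. By Lemma \ref{local}(i) and duality, we may take a minimal normal subgroup $N_1$ to be point-transitive. If $N_1$ is abelian, then $G$ is point-primitive and line-transitive, with a point-regular abelian normal subgroup. By \cite[Corollary 1.5]{BGPP} this forces $s\in\{3,15\}$. So $N_1=T^k$ with $T$ nonabelian simple.

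If $T$ were alternating or sporadic, some nonidentity element of $T$ would have only $(\log s)^{O(1)}$ conjugates in $G$. So $T$ is of Lie type, say of untwisted rank $\rho$ over $\mathbb F_q$ in characteristic $p$. A long root element has at most $kq^{O(\rho)}$ conjugates, so $q^\rho$ is large. Since $q^{k\rho^2/2}\le|G|_p=s^{O(1)}$, both $k$ and $\rho$ are bounded.

If $D=C_G(N_1)$ is trivial, take $N=N_1$. Otherwise $D$ is semiregular on points, and is transitive on points or on lines. In the latter case $N_1$ is semiregular on lines, so $v\le|N_1|\le b\le|D|\le v$. In either case $D$ is point-regular, and hence $D\cong N_1$. Take $N=N_1\times D$.

\smallskip
We now prove (ii) and (iii). Put $R=O_p(N)$ and $D=C_G(N/R)$. By (i), the outer automorphism group of $N/R$ is small, so $G/ND$ is small. If $R=1$, then $D=1$. The images of $N_P$ and $N_\ell$ in the local groups are then nontrivial and normal, hence transitive. This gives (iii).

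In general, $D$ acts by $N$-module automorphisms on the Frattini quotient $W$ of $R$, and so on the largest semisimple quotient $\overline W$ of $W$. There is no trivial summand in $\overline W$, because $N$ is perfect and the Schur multiplier of $N/R$ is a $p'$-group. So the irreducible summands are large, and their number is bounded. Their endomorphism fields are generated by traces, and lie in $\mathbb F_{q^h}$ for a constant $h$. Thus the image of $D$ on $\overline W$ embeds in $\GL_n(q)$ with $n$ bounded.

A $p'$-element of $D$ that is trivial on $\overline W$ is unipotent on $W$, hence trivial on $W$ and on $R$. It then centralizes $N$, so it is the identity. The kernel of $D$ on $\overline W$ is therefore a $p$-group, and (ii) follows.
\end{proof}

We keep $p$, $q$ and $N$ for the rest of the paper. The prime $p$ may vary along the sequence.

\section{Sparse numbers}

A rational number is \emph{small} if its numerator and denominator are $s^{o(1)}$ in absolute value. A \emph{monomial} is a power $x=p^a$, with $a\in\mathbb Z$, for which $\deg x=\lim\log x/\log s$ exists and is finite. A quantity is \emph{sparse} if it is a sum of boundedly many \emph{terms} $cx$, with $c$ small and $x$ a monomial.

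Monomials of equal degree have small ratio, so terms of equal degree can be collected. The collected expansion is unique, because the term of highest degree dominates the others. The term of degree $0$ is the \emph{constant term}.

A finitely generated subgroup of $\mathbb R$ is free. So finitely many sparse quantities can always be written as Laurent polynomials, with small coefficients, in monomials $x_1,\dots,x_d$ whose degrees are linearly independent over $\mathbb Q$. By uniqueness, an identity between the quantities is, far enough along the sequence, an identity between the Laurent polynomials.

\begin{lem}\label{division}
Let $f$ and $g$ be sparse integers with $g>0$.
\begin{enumerate}[(i)]
\item $g$ has no term of negative degree. Its $p$-part is small if its constant term is nonzero, and large otherwise.
\item If $f/g$ has small denominator, then $f/g$ is sparse.
\item If $n\equiv f\pmod g$ and $|n|\le g$, then $n$ is sparse.
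\item If $s$ and $b$ are sparse, then so is $t$. Dually, if $t$ and $v$ are sparse, then so is $s$.
\end{enumerate}
\end{lem}

\begin{proof}
A sum of terms of nonnegative degree has small denominator. A rational number with small denominator and absolute value at most $s^{-c}$, for a constant $c>0$, is zero. These two facts give the first claim of (i). The second holds because terms of positive degree have large $p$-part.

Long division gives $f=ug+r$ with $u$ and $r$ sparse, where the terms of $u$ have nonnegative degree and those of $r$ have degree below the leading degree of $g$. The process stops after boundedly many steps, since each step replaces a term by terms whose degrees are lower by at least a fixed amount. In (ii), $r/g$ has small denominator, so $r=0$. In (iii), the number $(n-r)/g=u+(n-f)/g$ is bounded and has small denominator. So it is small, and $n$ is sparse.

For (iv), we have $b=t+1+st(t+1)$. Hence $t\equiv b-1\pmod s$, and then $t\equiv b-1-sb(b-1)\pmod{s^2}$. Since $t\le s^2$, part (iii) applies.
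\end{proof}

\begin{prop}\label{arith}
Suppose that $s$ and $t$ are sparse. Then there is a constant positive integer $m$ such that, with $y=q^{1/m}$, the sparse expansions take the form
\[
s+1=\frac{F_1(y)}{n_1},\qquad t+1=\frac{F_2(y)}{n_2},\qquad st+1=\frac{F_3(y)}{n_1n_2}.
\]
Here $n_1,n_2$ are positive real numbers with rational $m$th powers. The $F_i$ are nonconstant monic real polynomials whose nonzero roots are roots of unity, and
\begin{equation}\label{eq:F}
F_3=(F_1-n_1)(F_2-n_2)+n_1n_2.
\end{equation}
Put $\varepsilon_i=F_i(0)\in\{0,1,-1\}$. Then one of the following holds.
\begin{enumerate}[(a)]
\item $n_1=n_2=\varepsilon_3=1$, and $\varepsilon_1=1$ or $\varepsilon_2=1$.
\item Neither $n_1$ nor $n_2$ is an algebraic integer, both $s+1$ and $t+1$ are even, and $F_1$ and $F_2$ have the same degree. If moreover $\varepsilon_1=\varepsilon_2=0$, then $n_1$ and $n_2$ are irrational.
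\end{enumerate}
\end{prop}

\begin{proof}
Put $X=s+1$, $Y=t+1$ and $Z=st+1$. Each divides $|G|$. By Theorem \ref{structure}(ii), $|G|$ divides a small multiple of $|G|_p(q^h-1)^h$ for a constant $h$. By Lemma \ref{division}(ii), each of $X,Y,Z$ divides $(q^h-1)^h$ as a Laurent polynomial.

Choose the variables so that $q=cx_1^m$, with $c$ small and $m>0$. By unique factorization, each of $X,Y,Z$ is a monomial times a polynomial in $x_1$. So its monomials lie in a single coset of $\langle x_1\rangle$. The cosets of $Z$ and $XY$ agree, since these two have the same leading term.

Suppose that the coset of $X$ is nontrivial. Then the coset of $Y$ differs from that of $XY$. The part of the identity $Z-XY+X+Y=2$ lying in the coset of $Y$ then reads $Y=0$, $Y=2$ or $X+Y=0$, all of which are absurd. By symmetry, all three cosets are trivial. Substituting $x_1=c^{-1/m}y$ gives the stated form.

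The coefficients of the $F_i$ are algebraic integers. If $n_1$ and $n_2$ are algebraic integers too, then they are at least $1$. In that case
\[
\varepsilon_3=(n_1-\varepsilon_1)(n_2-\varepsilon_2)+n_1n_2
\]
gives (a).

Otherwise, by symmetry, there is a non-archimedean absolute value on $\overline{\mathbb Q}$ with $\|n_1\|>1$ and $\|n_1\|\ge\|n_2\|$. By \eqref{eq:F}, every coefficient of
\[
F_2+\frac{n_2}{n_1}F_1-2n_2=\frac{F_1F_2-F_3}{n_1}
\]
has absolute value less than $1$. The leading term of $F_2$ shows that $\|n_2\|=\|n_1\|$ and that $\deg F_1\ge\deg F_2$. By symmetry the degrees are equal. The constant term shows that $\|2n_2\|\le1$, so $\|2\|<1$. As $\|X\|<1$ and $\|Y\|<1$, both $X$ and $Y$ are even.

Finally, if $\varepsilon_1=\varepsilon_2=0$, then $2n_1n_2=\varepsilon_3=1$. So $\|n_i\|^2=\|2\|^{-1}$, which no rational number satisfies.
\end{proof}

\section{Subgroups of groups of Lie type}

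Call a sparse quantity \emph{standard} if its leading term is $cq^\lambda$, where $c$ is a small rational number and $\lambda$ is a rational constant. By the order formulas, the groups in Theorem \ref{structure}(i), their parabolic subgroups and their tori all have standard order. We write $F(M)$ for the Fitting subgroup of $M$, and $M^e$ for the subgroup generated by the $e$th powers in $M$.

We use the following form of the Borel--Tits theorem \cite[\S3.1]{GLS}. In a group as in Theorem \ref{structure}(i), a subgroup $M$ with $O_p(M)\ne1$ lies in a proper parabolic subgroup. If $M$ is the normalizer of $O_p(M)$, then $M$ is itself parabolic.

\begin{lem}\label{tori}
Let $\overline N$ be a central product of the kind described in Theorem \ref{structure}(i). There is a constant $e$ such that the following hold for every $M\le\overline N$ with $O_p(M)=1$.
\begin{enumerate}[(i)]
\item $M/F(M)^e$ has boundedly many composition factors. Each is bounded, or is of Lie type in characteristic $p$ and of bounded rank.
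\item $F(M)^e$ lies in a subgroup $D$ of a maximal torus of $\overline N$ such that $M$ normalizes $D$ and $|M:C_M(D)|$ divides $e$.
\item If $F(M)^e=1$ or $D\le M$, then $|M|$ is standard.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\overline N$ as a central quotient of $\bG^\varphi$, where $\bG$ is a simply connected semisimple algebraic group and $\varphi$ acts as a Steinberg endomorphism on each simple factor. Let $e$ be the order of the Weyl group of $\bG$. In the notation of the Larsen--Pink theorem, $M_3=1$, and $M_2$ has bounded rank and bounded index in $F(M)$. So $|F(M):F(M)^e|$ is bounded, and (i) follows.

The preimage $E$ of $F(M)$ in $\bG^\varphi$ is a nilpotent $p'$-group. It therefore normalizes a $\varphi$-stable maximal torus $\bT$, by \cite[II.5.16]{SS}, and $E^e\le\bT$. Put $\bC=C_\bG(E^e)^\circ$, and let $D$ be the image of $Z(\bC)^\varphi$ in $\overline N$. We have $E^e\le Z(\bC)\le\bT$. The preimage of $M$ normalizes $\bC$, and $|N_\bG(\bC):\bC|$ divides $e$, by the conjugacy of maximal tori in $\bC$. This proves (ii).

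The group $Z(\bC)$ is an intersection of kernels of roots, so it has boundedly many components. Hence $|D|$ is standard. If $D\le M$, then $F(M)^e\le D\le F(M)$. Now (iii) follows from (i) and Lemma \ref{sections}(ii).
\end{proof}

\begin{lem}\label{degree}
One of the following holds, and dually for $L_P$.
\begin{enumerate}[(i)]
\item $L_\ell$ is not affine and $s+1$ is standard. If the $p$-part of $s+1$ is small, then the leading term of $s+1$ is exactly a rational power of $q$.
\item $L_\ell$ is affine and $s+1$ is a power of $p$.
\item $L_\ell$ is affine and $s+1$ is a power of an odd prime $r\ne p$.
\end{enumerate}
\end{lem}

\begin{proof}
If $p$ is odd, then the elementary abelian $2$-sections of $G$ are small, by Theorem \ref{structure}(ii). This deals with the affine case.

Let $\soc(L_\ell)=S^j$ be nonabelian. By Proposition \ref{rank}, Theorem \ref{structure}(ii) and Lemma \ref{sections}(ii), the field size of $S$ is a constant rational power of $q$. By the O'Nan--Scott theorem, $s+1$ is a bounded power of $|S|$ or of $|S:M|$. Here $M$ is the intersection with $S$ of a core-free maximal subgroup of an almost simple group with socle $S$. Only the second alternative needs discussion. By maximality, $M$ is the normalizer in $S$ of each of its nontrivial characteristic subgroups.

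If $O_p(M)\ne1$, then $M$ is parabolic. So $|S:M|$ is a monic polynomial in the field size, as required.

If $O_p(M)=1$, then either $F(M)^e=1$ or $D\le C_S(F(M)^e)\le M$. So $|S:M|$ is standard, by Lemmas \ref{tori} and \ref{division}(ii). We show that its $p$-part is large. Otherwise $|S|_p/|M|_p$ is small. A simple group $T$ of Lie type and bounded rank has $|T|/|T|_p^2$ at least a constant times a positive power of its field size. Hence, by Lemma \ref{tori}(i), $|M|\ge s^c|S|_p^2$ for a constant $c>0$. Thus $|S:M|\le s^{-c}|S|/|S|_p^2$. But the degree bounds of \cite{LS} are at least a constant times $|S|/|S|_p^2$, which has the order of magnitude of a maximal torus. This is a contradiction.
\end{proof}

\begin{prop}\label{issparse}
Both $s$ and $t$ are sparse.
\end{prop}

\begin{proof}
By Lemma \ref{degree}, we may assume that one local group is affine of degree prime to $p$.

\smallskip\noindent\textbf{Case 1:} just one local group is affine. By duality, let it be $L_P$. Then $s$ is sparse, and $M=N_\ell$ is transitive on $\ell$. Every nilpotent normal subgroup of $G_\ell$ lies in $G_\ell^{[1]}$, so Lemma \ref{local}(iii) applies to it if it is nontrivial. We show that $|M|$ is sparse.

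Suppose that $O_p(M)\ne1$. Then $M=N_N(O_p(M))$. So $O_p(M)$ is self-normalizing in the $p$-group $O_p(M)O_p(N)$. Hence $O_p(N)$ fixes $\ell$, and being normal in $G$, it is trivial. Now $M$ is parabolic in $N$.

Suppose that $O_p(M)=1$. Then $M$ embeds in $\overline N=N/O_p(N)$. If $F(M)^e\ne1$, then its centralizer in $N$ lies in $M$. By coprime action, this centralizer maps onto the centralizer in $\overline N$, which contains $D$. So Lemma \ref{tori}(iii) applies in any case.

Thus $|N:M|$ is sparse. It equals $b$ or $st+1$, according as $N_P$ is transitive or trivial on the lines through $P$. Lemma \ref{division} shows that $t$ is sparse.

\smallskip\noindent\textbf{Case 2:} both local groups are affine. Here $N=T^k$ is flag-transitive and has small index in $G$. By duality, let $s+1=r^a$ with $r\ne p$, and put $M=N_\ell$. The socle of $L_\ell$ is a section of $N$, so $a$ is bounded and $r$ is large. The group $O_p(M)$ acts trivially on $\ell$. So by Lemma \ref{local}(iii), either $O_p(M)=1$ or $M$ is parabolic.

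Apply Lemma \ref{tori} to $M^*$, which is $M$ in the first case and a Levi complement of $M$ in the second. Since $r$ is large, $F(M^*)^e$ induces the socle of $L_\ell$ on $\ell$. That socle is self-centralizing, so Lemma \ref{tori}(ii) shows that
\begin{equation}\label{eq:stab}
|G_{P\ell}:G_\ell^{[1]}|\text{ is small.}
\end{equation}

We claim that either $|M|$ is sparse, or $O_p(M)=1$ and $G_{P\ell}$ is small. We may assume that $O_p(M)=1$. Put $K=M\cap G_\ell^{[1]}$. If $K^e\ne1$, then $D$ centralizes it, so $D\le M$ by Lemma \ref{local}(iii), and $|M|$ is sparse. If $K^e=1$, then $K$ is bounded by \cite{LP}, since $O_p(K)=1$. In that case $G_{P\ell}$ is small by \eqref{eq:stab}. This proves the claim.

\smallskip\noindent\textbf{Subcase 2.1:} $t+1$ is a power of $p$. Then $t$ is sparse. If $|M|$ is sparse, then so are $b$, $st+1$ and $s$. If $G_{P\ell}$ is small, then $|N_P|$ is sparse, and hence so are $v$ and $s$, by Lemma \ref{division}.

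\smallskip\noindent\textbf{Subcase 2.2:} $t+1$ is a power of a prime $r'\ne p$. Now the dual of \eqref{eq:stab} also holds. By Lemma \ref{local}(iv), $N_{P\ell}$ has small exponent. By \cite{LP}, its order is a small multiple of a power of $p$. So if $|M|$ is sparse, then $s+1=|M:N_{P\ell}|$ and $b$ are sparse, and hence so is $t$. The dual argument applies if $|N_P|$ is sparse.

We may therefore assume that $O_p(N_\ell)=O_p(N_P)=1$ and that $G_{P\ell}$ is small. Then
\[
|N|=(s+1)^2(t+1)^2s^{o(1)},
\]
and each of $s+1$ and $t+1$ divides the order of a maximal torus of $N$. So the dimension of the algebraic group underlying $T$ is at most four times its rank, and its type is $A_1$ or $A_2$. In type $A_2$ equality holds. Then $s+1$ and $t+1$ are orders of maximal tori divided by small integers, so they are sparse.

It remains to exclude $T=\PSL_2(q)$. The number of flags is odd, so $G_{P\ell}$ contains a Sylow $2$-subgroup of $G$. Hence $q$ is odd, and $G_{P\ell}$ contains a Klein four-group $E_i$ in each simple factor $T_i$ of $N$.

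The groups $O_r(N_\ell)$ and $O_{r'}(N_P)$ induce the socles of the two local groups. Their projections to $T_i$ are cyclic of odd order and are normalized by $E_i$. The normalizer in $T_i$ of a nontrivial such projection is dihedral, so each projection is inverted by at least two involutions of $E_i$. Choose $g_i\in E_i\setminus\{1\}$ inverting both, and put $g=\prod_ig_i$.

Then $g$ fixes no point of $\ell$ except $P$, and no line through $P$ except $\ell$. By projection, $(P,\ell)$ is the only flag fixed by $g$. So $C_N(g)\le G_{P\ell}$. This is impossible, since $|C_N(g)|\ge q-1$ is large.
\end{proof}

\section{Parabolic subgroups}\label{parabolic}

By Proposition \ref{issparse}, we may now use Proposition \ref{arith} and its notation.

\begin{prop}\label{nob}
Alternative {\rm(b)} of Proposition \ref{arith} does not occur.
\end{prop}

\begin{proof}
Assume (b). If $\varepsilon_1\ne0$, then $s+1$ is even and has small $p$-part. Lemma \ref{degree} then gives $n_1=1$, a contradiction. So $\varepsilon_1=0$, and dually $\varepsilon_2=0$.

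Thus $n_1$ and $n_2$ are irrational, and neither $s+1$ nor $t+1$ is standard. Both are divisible by $p$. By Lemma \ref{degree}, both local groups are affine of $p$-power degree. Hence $N=T^k$ with $T$ defined over $\mathbb F_q$, and for some $d$ we have
\[
F_1=F_2=y^d,\qquad F_3=y^{2d}-(n_1+n_2)y^d+2n_1n_2.
\]
The image of $N_P$ in $L_P$ has a large normal $p$-subgroup, so $O_p(N_P)\ne1$ by Lemma \ref{tori}(i). Therefore $N_P$ lies in a proper parabolic subgroup. The index of that subgroup is $\pi(q)$, for a fixed nonconstant integer polynomial $\pi$. It is prime to $p$ and divides $v$, so it divides $st+1$. By Lemma \ref{division}(ii), the polynomial $\pi(y^m)$ divides $F_3$.

The roots of $\pi(y^m)$ are closed under multiplication by $m$th roots of unity. The $d$th powers of the roots of $F_3$ are the roots of a quadratic, and these are nonzero and have nonzero sum. It follows that every $m$th root of unity has $d$th power $1$. So $m$ divides $d$, and $n_1=q^{d/m}/(s+1)$ is rational, a contradiction.
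\end{proof}

\begin{prop}\label{par}
The group $N$ is a flag-transitive direct product of simple groups, and $N_P$ and $N_\ell$ are parabolic subgroups containing a common Borel subgroup.
\end{prop}

\begin{proof}
Alternative (a) holds, and by duality we may assume that $\varepsilon_1=1$. Then $p$ divides $s$, so $v$ is prime to $p$ and $O_p(G)=1$. The first claim now follows from Theorem \ref{structure}.

The group $N_P$ contains a Sylow $p$-subgroup of $N$. By Tits' lemma \cite[Theorem 2.6.7]{GLS}, there is a proper parabolic subgroup $\Pi$ with $O^{p'}(\Pi)\le N_P\trianglelefteq\Pi$.

Suppose that $N_P\ne\Pi$. Then $N_P$ fixes a second point, so $N_\ell$ induces a regular group on $\ell$, by Lemma \ref{local}(ii). This group is normal of small index in $L_\ell$, so it contains the socle. By Proposition \ref{rank}, $L_\ell$ is affine. The nontrivial group $O_p(N_P)=O_p(\Pi)$ is normalized by $\Pi$. By the dual of Lemma \ref{local}(iii), it does not lie in $G_P^{[1]}$. It is therefore transitive on the lines through $P$, and $F_2=y^d$ for some $d$.

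Let $h$ be the degree of $F_1$. Both $F_1$ and $F_3$ are palindromic, because they are real and monic, have constant term $1$, and have all their roots on the unit circle. Equation \eqref{eq:F} and its reversal read
\[
F_3=(y^d-1)F_1+2-y^d,\qquad F_3=(1-y^d)F_1+2y^{d+h}-y^h.
\]
Adding gives $2F_3=2y^{d+h}-y^d-y^h+2$. The coefficients of $F_3$ are algebraic integers, so $h=d$. Then $st=y^d(y^d-1)$, that is, $s=t+1$. Lemma \ref{basic}(ii) now says that $2t+1$ divides $t+2$, which is false. Hence $N_P=\Pi$.

A Borel subgroup of $\Pi$ has boundedly many orbits on points, each of $p$-power length. The $s^2t$ points not collinear with $P$ form a union of these orbits. So the term of lowest degree in $s^2t$ is positive, and the same is then true of $t$. The constant term of $t$ is $\varepsilon_2-1\le0$, so $\varepsilon_2=1$.

The dual of the argument above now shows that $N_\ell$ is parabolic. Finally, $p$ divides both $s$ and $t$, so $N_{P\ell}$ contains a Sylow $p$-subgroup of $N$. Its normalizer in $N$ is a Borel subgroup lying in both parabolic subgroups.
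\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If the theorem is false, there is a sequence of counterexamples satisfying Hypothesis \ref{hyp}. Let $W$ be the Weyl group of the $(B,N)$-pair of $N$. By Proposition \ref{par}, $N_P$ and $N_\ell$ correspond to sets $J$ and $K$ of nodes of its Coxeter diagram, and $N_{P\ell}$ corresponds to $I=J\cap K$. Neither set contains the other. Their union is the whole diagram, because $\calQ$ is connected.

Let $j\in J\setminus K$ and $k\in K\setminus J$. The corresponding reflections generate a dihedral group, of order $2m_{jk}$ say. The images of $P$ and $\ell$ under this group form a cycle of length $2m_{jk}$ in the incidence graph. So $m_{jk}\ge4$.

In a spherical diagram, no node is on two edges with labels at least $4$. Hence $J=I\cup\{j\}$ and $K=I\cup\{k\}$. Any other component of the diagram would give a normal subgroup of $N$ fixing a flag. So $N$ is simple, and $W$ is dihedral or has type $B_n$ or $F_4$.

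The identity $|N:N_{P\ell}|=(s+1)(t+1)(st+1)$ holds for infinitely many field sizes, so it is an identity of polynomials in the field size. Evaluating at $1$ gives
\[
|W:W_I|=\alpha\beta\bigl((\alpha-1)(\beta-1)+1\bigr),\qquad \alpha=|W_K:W_I|,\quad\beta=|W_J:W_I|.
\]
In type $F_4$ this reads $288=45$. In type $B_n$ it reads $2^nn=2n^2$, so $n=2$. In the dihedral case it reads $|W|=8$.

Thus $W$ is dihedral of order $8$, and $N$ is $\PSp_4$, $\PSU_4$ or $\PSU_5$ over some finite field. Moreover, $\calQ$ is the coset geometry of the two maximal parabolic subgroups of $N$, which is the classical quadrangle. Since $C_G(N)=1$, the group $G$ is almost simple with socle $N$. This contradicts the choice of the sequence.
\end{proof}

\section{Concluding remarks}

Kantor's conjecture predicts that the only non-classical locally primitive quadrangles are the one of order $(3,5)$ and its dual. Theorem \ref{main} reduces this prediction to finitely many quadrangles, but its proof gives no practical bound on their orders.

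For an arbitrary flag-transitive group, Lemmas \ref{order} and \ref{class} remain available. The main difficulties lie in two other steps. First, primitivity of the local groups is what allowed us to control normal subgroups in Theorem \ref{structure} when $s+t$ divides $st+1$. Second, without primitivity the stabilizers could contain arbitrary subgroups of tori, whose orders need not be sparse. We have not been able to remove the hypothesis from either step.

\begin{thebibliography}{99}

\bibitem{BGMRS} J. Bamberg, M. Giudici, J. Morris, G. F. Royle and P. Spiga, Generalised quadrangles with a group of automorphisms acting primitively on points and lines, \emph{J. Combin. Theory Ser. A} 119 (2012), 1479--1499.

\bibitem{BGPP} J. Bamberg, S. P. Glasby, T. Popiel and C. E. Praeger, Generalized quadrangles and transitive pseudo-hyperovals, \emph{J. Combin. Des.} 24 (2016), 151--164.

\bibitem{BLS1} J. Bamberg, C. H. Li and E. Swartz, A classification of finite antiflag-transitive generalized quadrangles, \emph{Trans. Amer. Math. Soc.} 370 (2018), 1551--1601.

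\bibitem{BLS2} J. Bamberg, C. H. Li and E. Swartz, A classification of finite locally $2$-transitive generalized quadrangles, \emph{Trans. Amer. Math. Soc.} 374 (2021), 1535--1578.

\bibitem{BPP} J. Bamberg, T. Popiel and C. E. Praeger, Simple groups, product actions, and generalized quadrangles, \emph{Nagoya Math. J.} 234 (2019), 87--126.

\bibitem{BvM} F. Buekenhout and H. Van Maldeghem, Finite distance-transitive generalized polygons, \emph{Geom. Dedicata} 52 (1994), 41--51.

\bibitem{BFL} T. C. Burness, T. Feng and J. Lu, Primitive flag-transitive generalized quadrangles, arXiv:2610.38819 (2026).

\bibitem{DM} J. D. Dixon and B. Mortimer, \emph{Permutation Groups}, Springer, 1996.

\bibitem{FT} W. Feit and J. Tits, Projective representations of minimum degree of group extensions, \emph{Canad. J. Math.} 30 (1978), 1092--1102.

\bibitem{FS} P. Fong and G. M. Seitz, Groups with a $(B,N)$-pair of rank $2$, I, II, \emph{Invent. Math.} 21 (1973), 1--57; 24 (1974), 191--239.

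\bibitem{GLP} M. Giudici, C. H. Li and C. E. Praeger, Analysing finite locally $s$-arc transitive graphs, \emph{Trans. Amer. Math. Soc.} 356 (2004), 291--317.

\bibitem{GPRV} S. P. Glasby, C. E. Praeger, K. Rosa and G. Verret, Bounding the composition length of primitive permutation groups and completely reducible linear groups, \emph{J. London Math. Soc.} 98 (2018), 557--572.

\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem{Kantor} W. M. Kantor, Automorphism groups of some generalized quadrangles, in \emph{Advances in Finite Geometries and Designs}, Oxford Univ. Press, 1991, 251--256.

\bibitem{LS} V. Landazuri and G. M. Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, \emph{J. Algebra} 32 (1974), 418--443.

\bibitem{LP} M. J. Larsen and R. Pink, Finite subgroups of algebraic groups, \emph{J. Amer. Math. Soc.} 24 (2011), 1105--1158.

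\bibitem{Miller} G. L. Miller, On the $n^{\log n}$ isomorphism technique, in \emph{Proc. 10th ACM Symposium on Theory of Computing}, 1978, 51--58.

\bibitem{PT} S. E. Payne and J. A. Thas, \emph{Finite Generalized Quadrangles}, 2nd ed., European Math. Soc., 2009.

\bibitem{SS} T. A. Springer and R. Steinberg, Conjugacy classes, in \emph{Seminar on Algebraic Groups and Related Finite Groups}, Lecture Notes in Math. 131, Springer, 1970, 167--266.

\end{thebibliography}

\end{document}
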